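\documentclass{amsart}

\usepackage{amssymb}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheo}{Main result}
\newtheorem*{theoA}{Theorem A}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mn}{\mathrm{M}_n}
\newcommand{\e}{\mathrm{e}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[A short proof of the embedding of $L_q$ into $L_p$]
{A short proof of the operator space embedding of $L_q$ into $L_p$}
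\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

Many theorems about function spaces have a quantized form, in which
measure spaces become von Neumann algebras and scalar coefficients
become matrices. The first change produces the \emph{noncommutative
$L_p$ spaces} \cite{PX} and the second one the \emph{operator spaces}
\cite{P2}. The two theories meet in Pisier's work \cite{P1}, which
endows $L_p$ with a natural sequence of matrix norms. Pisier asked
whether the classical embedding of $L_q$ into $L_p$ can be made to
respect these norms, and Junge and Parcet showed in \cite{JP1} that it
can. The purpose of this paper is to give a short proof of their
theorem.

\begin{maintheo}
For every von Neumann algebra $\M$ and all $1 \le p < q \le 2$, the
space $L_q(\M)$ is completely isomorphic to a subspace of $L_p(\A)$ for
some von Neumann algebra $\A$, the operator space structures being the
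natural ones. In addition,
\begin{itemize}
\item[\textbf{(a)}] $\A$ can be taken $\mathrm{QWEP}$ whenever $\M$ is
$\mathrm{QWEP}$.
\item[\textbf{(b)}] $\A$ can be taken hyperfinite whenever $\M$ is
hyperfinite.
\end{itemize}
\end{maintheo}

The commutative model is the theorem of Bretagnolle, Dacunha-Castelle
and Krivine \cite{BDK}, which rests on L\'evy's $q$-stable variables.
Noncommutative versions at the Banach space level begin with
\cite{J1}. At the operator space level, Junge \cite{J4} embedded the
operator Hilbert space $\mathrm{OH}$ into a noncommutative $L_1$ space.
Pisier \cite{P4} shortened the proof, hyperfinite targets were obtained
in \cite{J5,HM}, and Xu \cite{X} embedded the column and row subspaces
of $S_q$ into $L_p$. Semifinite targets do not suffice for these results
\cite{P3,X}.

\vskip5pt

The proof of the general theorem, published in \cite{JP2,JP3}, has
several stages. First $L_q(\M)$ is placed in a sum of four asymmetric
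$L_p$ spaces. That sum is embedded into an $\mathrm{OH}$-valued $L_p$
space by a mixed-norm inequality for free variables, which depends on an
interpolation theory for amalgamated and conditional $L_p$ spaces. Then
one uses the embedding of $\mathrm{OH}$, Rosenthal inequalities to pass
from free to tensor products, and a central limit theorem to reach a
Poisson algebra. Haagerup's reduction and ultraproducts complete the
argument. The later paper \cite{JP4} improves the constants within the
same scheme.

\vskip5pt

We keep the Poisson algebra and dispense with the intermediate stages.
The embedding will be written down and its norm estimated directly.
Given $0 < \alpha, \beta < 1$ and $x \in L_q(\Mn \ten \M)$, set
$$\|x\|_{\alpha,q,\beta} = \inf \Big\{ \|a\|_{1/\alpha} \|y\|_q
\|b\|_{1/\beta} \, \big| \ x = a y b, \ a,b \in \Mn, \
y \in L_q(\Mn \ten \M) \Big\}.$$
For $\alpha = \beta = \frac{1}{2p} - \frac{1}{2q}$ this is the norm of
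$S_p^n(L_q(\M))$.

\begin{theoA}
To every von Neumann algebra $\M$ one can associate a von Neumann
algebra $\A$, which is hyperfinite or $\mathrm{QWEP}$ when $\M$ is, with
the following property. Let $1 \le p < q < 2$, let $\alpha, \beta > 0$
satisfy $\alpha + \beta = \frac1p - \frac1q$ and put
$\delta = \frac{1}{2q} - \frac14$. Then there is a linear map
$T: L_q(\M) \to L_p(\A)$ such that
$$\frac{1}{\e c^2} \, \|x\|_{\alpha,q,\beta} \le
\big\| (id_{\Mn} \ten T)(x) \big\|_p \le c^2
\Big( \frac1\alpha + \frac1\delta \Big)
\Big( \frac1\beta + \frac1\delta \Big) \|x\|_{\alpha,q,\beta}$$
for all $n \ge 1$ and $x \in L_q(\Mn \ten \M)$. Here $c$ is an absolute
constant.
\end{theoA}

The choice $\alpha = \beta$ gives the main result for $q < 2$. The
choice $\alpha \neq \beta$, restricted to a column, gives it for $q=2$.
In particular the embedding of $\mathrm{OH}$ is a consequence of our
argument.

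\vskip5pt

Let us describe $T$ when $\M$ has a normal faithful state with density
$d$. We take the weight with density $\sum_j \e^j d \ten e_{jj}$ on
$\M \bar\ten \mathcal{B}(\ell_2(\Z))$ as the intensity of a Poisson
process, and let $T(x)$ be the symmetrized Poisson integral of the
matrix
$$\Big( (\e^j d)^\alpha \, x \, (\e^k d)^\beta \Big)_{j,k \in \Z}.$$
If $x = a^\alpha y b^\beta$ with $a,b$ positive, the two coefficients
merely change $d$ into $a \ten d$ and $b \ten d$. The indices $j$ and
$k$ run independently over all scales, and so they can absorb these two
changes of density. For the upper estimate, the residue theorem splits
the matrix into four terms, each controlled by the inequalities of
H\"older and Clarkson. For the lower estimate, H\"older's inequality
reduces matters to $p=1$. There we choose $a$ and $b$ optimally and test
$T(x)$ against a product of $2 \times 2$ contractions.

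\vskip5pt

Several ideas are borrowed. The Poisson algebra is due to Junge, see
\cite{JP1,CJ}; we use an ordered version of it. Our map is close to the
one of Junge and Parcet. As explained in \cite[Section 1]{JP4}, theirs
also tensors $x$ with the matrix $\sum e_{jk}$ in a weighted copy of
$\mathcal{B}(\ell_2)$, and then with a further element coming from the
embedding of $\mathrm{OH}$. Our four terms correspond to their four
spaces, and Lemma \ref{Split} is a concrete substitute for their use of
\cite[Exercise 7.9]{P2}. Lemma \ref{Riesz} is a Poisson form of the lower
estimate in Junge's $L_1$ Rosenthal inequality \cite{J5}, and we prove
it by a matrix variant of the classical Riesz products, compare
\cite{SZ,F}. Absorbing a change of density by cocycles is the mechanism
behind the dominant weights of Connes and Takesaki \cite{CT}, and is
related to the use of embezzlement in \cite{RV}. The optimal choice of
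$a$ and $b$ is in the spirit of Lewis' change of density \cite{L}.

\vskip5pt

Section \ref{S1} contains the probabilistic estimates and the definition
of $\A$. Section \ref{S2} deals with changes of density. Theorem A and
the main result are proved in Section \ref{S3}. Our constants depend
only on $p$ and $q$. We do not recover the later refinement in
\cite{JP4} that they can be taken independent of both.

\subsection*{Background and notation}

We work with Haagerup's $L_p$ spaces \cite{Te,PX} and write $d_\varphi$
for the density of a normal functional, so that
$\varphi(z) = \tr(d_\varphi z)$. We identify $L_p(f \M f)$ with
$f L_p(\M) f$ for a projection $f$, and $L_p(\Mn \ten \M)$ with
$\Mn \ten L_p(\M)$. On $\Mn$ the trace is unnormalized, and $\D_n$ is the
set of positive invertible matrices of trace one. A matrix $a$ acts on
$\Mn \ten L_p(\M)$ as $a \ten 1$. A linear map and its amplification by
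$id_{\Mn}$ are denoted by the same letter, and \emph{n.f.} stands for
normal faithful. Besides H\"older's inequality, duality and polar
decomposition, we use the following standard facts.

\vskip5pt

\noindent \textbf{(i)} For $1 \le r \le 2$, Clarkson's inequality gives
$\|x+y\|_r^r + \|x-y\|_r^r \le 2 \|x\|_r^r + 2 \|y\|_r^r$. For
$1 < r < \infty$, the norm of $L_r$ is differentiable at a unit vector
$y = u|y|$, with derivative $v \mapsto \mathrm{Re} \tr(|y|^{r-1} u^* v)$.
See \cite{PX}. If a bounded net $z_i$ in $\M$ converges strongly to $z$
and $y \in L_r(\M)$ with $r < \infty$, then $z_i y \to z y$ in norm
\cite{J2}.

\vskip5pt

\noindent \textbf{(ii)} Let $\iota: (\NN,\omega) \to (\M,\varphi)$ be a
unital normal $*$-homomorphism which preserves the given \emph{n.f.}
states. We call $\iota$ \emph{modular} if it intertwines the modular
groups. By Takesaki's theorem \cite{Ta}, this is equivalent to the
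existence of a state preserving conditional expectation
$\mathsf{E}: \M \to \NN$. In that case $\iota$ extends to isometries
$L_p(\Mn \ten \NN) \to L_p(\Mn \ten \M)$ which respect products, send
$d_\omega^{1/p}$ to $d_\varphi^{1/p}$ and satisfy
$\tr(Z \iota(w)) = \tr(\mathsf{E}(Z) w)$ for $p=1$. See
\cite[Section 2]{JX}.

\vskip5pt

\noindent \textbf{(iii)} Let $h, \rho \in L_1(\M)$ be positive, with $h$
of full support. Powers of $\rho$ are taken on its support $\rho^0$. The
Connes cocycle $v_t = h^{it} \rho^{-it}$ is a strongly continuous family
of partial isometries in $\M$. The $L_2(\M)$-valued function
$$\zeta \mapsto h^\zeta \rho^{\frac12 - \zeta} =
\Delta_{h,\rho}^\zeta \big( \rho^{\frac12} \big)$$
is bounded and continuous for $0 \le \mathrm{Re}\, \zeta \le \frac12$ and
analytic in the interior, since $\rho^{1/2}$ lies in the domain of the
square root of the relative modular operator $\Delta_{h,\rho}$.
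Conjugation by $h^{it}$ preserves $\tr$. See \cite{Ta,Te}.

\vskip5pt

\noindent \textbf{(iv)} The natural operator space structure of $L_p$
satisfies $S_p^n(L_p(\M)) = L_p(\Mn \ten \M)$ isometrically, see
\cite{P1,J3}. For every operator space $\mathrm{X}$, Theorem 1.5 and
Lemma 1.7 of \cite{P1} give
\begin{eqnarray}
\label{PisierInf} \|x\|_{S_p^n(\mathrm{X})} & = & \inf \Big\{ \|a\|_{2p}
\|v\|_{\Mn(\mathrm{X})} \|b\|_{2p} \, \big| \ x = avb \Big\}, \\
\label{PisierSup} \|x\|_{\Mn(\mathrm{X})} & = & \sup \Big\{
\|axb\|_{S_p^n(\mathrm{X})} \, \big| \ \|a\|_{2p}, \|b\|_{2p} \le 1
\Big\}.
\end{eqnarray}

\vskip5pt

\noindent \textbf{(v)} Hyperfiniteness is equivalent to injectivity
\cite{C,E}. Both the hyperfinite and the $\mathrm{QWEP}$ von Neumann
algebras include every $\mathcal{B}(\mathcal{H})$ and are stable under
corners, von Neumann tensor products, direct sums and weak closures of
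increasing unions. See \cite{C,Ta} and \cite[Section 4]{O} respectively.

\numberwithin{equation}{section}

\section{Poisson sums} \label{S1}

\subsection{Two estimates}

Let $\psi$ be a \emph{n.f.} positive functional on a von Neumann algebra
$\NN$. Put $\kk = \psi(1)$ and $\omega = \psi/\kk$. For $m \ge 0$
consider
$$\NN_m = L_\infty \big( \{-1,1\}^m \big) \ten \NN^{\bar\ten m}
\quad \mbox{with the state} \quad
\omega_m = \mathbb{E} \ten \omega^{\ten m},$$
where $\NN_0 = \C$ and $\mathbb{E}$ is the uniform average. Let $\eps_j$
be the $j$-th sign and let $\pi_j: (\NN,\omega) \to (\NN_m,\omega_m)$ be
the modular embedding onto the $j$-th tensor factor. We refer to this
sign and this factor together as the $j$-th \emph{position}. The Poisson
algebra and its state are
$$\PP(\NN) = \bigoplus_{m \ge 0} \NN_m, \qquad
\phi = \bigoplus_{m \ge 0} \nu_m \omega_m, \qquad
\nu_m = \e^{-\kk} \frac{\kk^m}{m!}.$$
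Thus $L_p(\PP(\NN))$ is the $\ell_p$-sum of the spaces $L_p(\NN_m)$ and
$d_\phi = (\nu_m d_{\omega_m})_{m \ge 0}$. For $1 \le p \le 2$ and
$w \in L_p(\Mn \ten \NN)$, we define the Poisson sum
$$\lambda_p(w) = \Big( \big( \nu_m / \kk \big)^{\frac1p}
\sum_{j=1}^m \eps_j \pi_j(w) \Big)_{m \ge 0}.$$

\begin{lemma} \label{Holder}
Let $1 \le p \le r \le 2$ and let $s,t \ge 0$ satisfy
$s + t = \frac1p - \frac1r$. If $a,b \in \D_n$ and
$w \in L_r(\Mn \ten \NN)$, then
$$\big\| \lambda_p \big( (a \ten d_\psi)^s \, w \, (b \ten d_\psi)^t
\big) \big\|_p \le \|\lambda_r(w)\|_r \le \|w\|_r.$$
\end{lemma}

\dem Applying Clarkson's inequality to one sign at a time, we get
$\|\sum_{j \le m} \eps_j \pi_j(w)\|_r^r \le m \|w\|_r^r$. Since
$\sum_m m \nu_m = \kk$, the second inequality follows. Next,
$\pi_j(d_\psi) = \kk \, d_{\omega_m}$ gives
$$\lambda_p \big( (a \ten d_\psi)^s \, w \, (b \ten d_\psi)^t \big) =
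(a \ten d_\phi)^s \, \lambda_r(w) \, (b \ten d_\phi)^t.$$
Both $a \ten d_\phi$ and $b \ten d_\phi$ have trace one, so the first
inequality is H\"older's. \fin

\begin{lemma} \label{Riesz}
Assume $\kk > 1$. Let $z \in \Mn \ten \NN$ be a contraction such that
$$(id \ten \psi)(zz^*) \le 1 \quad \mbox{and} \quad
(id \ten \psi)(z^*z) \le 1.$$
Then $|\tr(z^* w)| \le \e \, \|\lambda_1(w)\|_1$ for all
$w \in L_1(\Mn \ten \NN)$.
\end{lemma}

\dem Put $\theta = 1 - 1/\kk$. Since $\sqrt{1-t} \ge 1-t$ on $[0,1]$,
the matrices
$$g_1 = (id \ten \omega) \big( (1 - zz^*)^{\frac12} \big)
\quad \mbox{and} \quad
g_2 = (id \ten \omega) \big( (1 - z^*z)^{\frac12} \big)$$
are bounded below by $\theta$. Let $\eps$ be the sign in $\NN_1$ and
define
$$V = \begin{pmatrix} 1 & 0 \\ 0 & \theta g_2^{-1} \end{pmatrix}
\begin{pmatrix} (1 - zz^*)^{\frac12} & \eps z \\
- \eps z^* & (1 - z^*z)^{\frac12} \end{pmatrix}
\begin{pmatrix} \theta g_1^{-1} & 0 \\ 0 & 1 \end{pmatrix}
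\in \mathrm{M}_{2n} \ten \NN_1.$$
The middle factor is unitary, so $V$ is a contraction. Its upper right
block is $\eps z$, and its mean $(id \ten \omega_1)(V)$ is the scalar
matrix $\theta 1$.

Let $V_j \in \mathrm{M}_{2n} \ten \NN_m$ be the copy of $V$ in the $j$-th
position. Let $Z_m$ be the upper right block of $V_1 V_2 \cdots V_m$,
with $Z_0 = 0$. Then $Z = (Z_m)_{m \ge 0}$ is a contraction in
$\Mn \ten \PP(\NN)$. Averaging $V_1 V_2 \cdots V_m$ over all positions
other than the $j$-th one leaves $\theta^{m-1} V_j$. Hence
$\tr(Z_m^* \eps_j \pi_j(w)) = \theta^{m-1} \tr(z^* w)$ for
$1 \le j \le m$, and
$$\tr \big( Z^* \lambda_1(w) \big) = \sum_{m \ge 1}
\frac{m \nu_m}{\kk} \, \theta^{m-1} \tr(z^* w) =
\e^{-\kk + \kk \theta} \tr(z^* w) = \e^{-1} \tr(z^* w).$$
The left side has modulus at most $\|\lambda_1(w)\|_1$. \fin

\subsection{The algebra $\A$} \label{S12}

Our intensity will have infinite mass, so we need to compare the Poisson
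algebras of different corners.

\begin{lemma} \label{Corner}
Let $f \in \NN$ be a nonzero projection commuting with $d_\psi$ and
equip $f \NN f$ with the restriction of $\psi$. There is a modular
embedding $\iota: \PP(f \NN f) \to \PP(\NN)$ such that
$\iota(\lambda_p(w)) = \lambda_p(w)$ for $w \in L_p(f \NN f)$ and
$1 \le p \le 2$. For nested projections, these embeddings are compatible
with composition.
\end{lemma}

\dem Given $X = (X_l)_{l \ge 0} \in \PP(f \NN f)$ and
$S \subset \{1, \ldots, m\}$, let $X^S \in \NN_m$ be the element
$X_{|S|}$ placed in the positions of $S$, in increasing order. Set
$$\iota(X)_m = \sum_{S \subset \{1, \ldots, m\}} X^S
\prod_{j \notin S} \pi_j(1-f).$$
The summands are supported by the projections
$\prod_{j \in S} \pi_j(f) \prod_{j \notin S} \pi_j(1-f)$, which are
orthogonal and add up to $1$. Thus $\iota$ is a unital normal
$*$-homomorphism. It preserves the states, because
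\begin{eqnarray*}
\phi(\iota(X)) & = & \e^{-\kk} \sum_{0 \le l \le m} \frac{1}{m!}
\binom{m}{l} \psi(1-f)^{m-l} \, (\mathbb{E} \ten \psi^{\ten l})(X_l) \\
& = & \e^{-\psi(f)} \sum_{l \ge 0} \frac{1}{l!} \,
(\mathbb{E} \ten \psi^{\ten l})(X_l).
\end{eqnarray*}
It is modular, because both modular groups act by $\sigma_t^\psi$ on
each tensor factor and $\sigma_t^\psi(f) = f$. Compatibility for
$f' \le f$ follows by expanding $1 - f' = (1-f) + (f-f')$.

By Lemma \ref{Holder} and density, it is enough to check the identity
for $w = z d_\psi^{1/p}$ with $z \in f \NN f$. In either algebra we then
have $\lambda_p(w) = \Sigma(z) d_\phi^{1/p}$, where $\Sigma(z)$ is the
sequence $(\sum_{j \le m} \eps_j \pi_j(z))_{m \ge 0}$. Let
$\chi_L \in \PP(f \NN f)$ be the projection onto the summands of index
at most $L$. Then $\chi_L \Sigma(z)$ is bounded, and $(1-f)z = 0$ gives
$\iota(\chi_L \Sigma(z)) = \iota(\chi_L) \Sigma(z)$. Therefore
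$\iota(\chi_L \lambda_p(w)) = \iota(\chi_L) \lambda_p(w)$, and we let
$L \to \infty$. \fin

Now let $\M$ be any von Neumann algebra. Choose a maximal family of
normal states on $\M$ with orthogonal supports, so that the supports add
up to $1$. For a finite nonempty subfamily $F$, let $\varphi_F$ be its
sum, with density $d_F$ and support $f_F$, and put $\M_F = f_F \M f_F$.
For $K \ge 1$, let $Q_K$ be the projection of $\ell_2(\Z)$ onto the
coordinates $|j| \le K$. We consider the algebras and densities
\begin{equation} \label{NFK}
\NN_{F,K} = \M_F \ten Q_K \mathcal{B}(\ell_2(\Z)) Q_K, \qquad
d_{\psi_{F,K}} = \sum_{|j| \le K} \e^j d_F \ten e_{jj}.
\end{equation}
Note that $\psi_{F,K}(1) > 1$. By Lemma \ref{Corner}, the algebras
$\PP(\NN_{F,K})$ form a directed system with compatible states. We define
$\A$ as the weak closure of their union in the GNS representation of the
limit state $\phi$.

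The GNS space is the closure of the increasing union of the GNS spaces
$\mathcal{H}_{F,K}$ of the algebras $\PP(\NN_{F,K})$, so each of these
algebras acts normally. Compression to $\mathcal{H}_{F,K}$ implements
the conditional expectation onto $\PP(\NN_{F,K})$ on every later algebra
of the system. Hence it defines a normal $\phi$-preserving conditional
expectation on $\A$. If $X \in \A$ is positive and $\phi(X) = 0$, all
these compressions vanish and $X = 0$. So $\phi$ is faithful and the
inclusions $\PP(\NN_{F,K}) \subset \A$ are modular. We obtain maps
$$\lambda_p: L_p(\NN_{F,K}) \to L_p(\A)$$
which extend one another as $F$ and $K$ grow. By (v), the algebra $\A$
is hyperfinite or $\mathrm{QWEP}$ when $\M$ is.

\section{Changes of density} \label{S2}

\subsection{Columns of cocycles}

Fix a von Neumann algebra $\NN$ and positive elements
$h, \rho \in L_1(\NN)$, with $h$ of full support. Let
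$v_t = h^{it} \rho^{-it}$. The norm of a column $\xi = (\xi_j)_{j \in \Z}$
over $\NN$ is $\|\xi\| = \|\sum_j \xi_j^* \xi_j\|^{1/2}$. We use the
entire function
$$H(\zeta) = \Big( \frac{\sinh(\zeta/2)}{\zeta/2} \Big)^2.$$
It satisfies $H(0) = 1$ and $H(2 \pi i l) = 0$ for all integers
$l \neq 0$. Moreover $H(s+it) = O(t^{-2})$ uniformly for
$|s| \le \frac12$, so that
$$c = \sup_{|s| \le \frac12, \, t \in \R} \ \sum_{l \in \Z}
\big| H(s + it + 2 \pi i l) \big| < \infty.$$
This is the constant in Theorem A. If $|s| \le \frac12$ and $G$ is a
bounded continuous function from $\R$ to a Hilbert space, then
\begin{equation} \label{Parseval}
\Big( \sum_{j \in \Z} \Big\| \frac{1}{2\pi} \int_\R H(s+it) \,
\e^{ijt} \, G(t) \, dt \Big\|^2 \Big)^{\frac12} \le
c \, \sup_{t \in \R} \|G(t)\|.
\end{equation}
This is Parseval's identity for the $2\pi$-periodization of
$H(s+it) G(t)$, a function bounded by the right hand side.

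Let $H_1(\zeta) = H(\zeta)/\zeta$. For $g \in \{H, H_1\}$ and
$|s| \le \frac12$, with $s \neq 0$ if $g = H_1$, define
$$\xi_j(g,s) = \frac{1}{2\pi} \int_\R g(s+it) \, \e^{ijt} \, v_t \, dt
\in \NN.$$
Applying these operators to a vector and using \eqref{Parseval}, we find
\begin{equation} \label{ColumnNorm}
\|\xi(H,s)\| \le c \quad \mbox{and} \quad \|\xi(H_1,s)\| \le c/|s|.
\end{equation}
If $-\frac12 \le \sigma < \tau \le \frac12$ and
$\gamma = \tau - \sigma \le \frac12$, we claim that
\begin{equation} \label{Residue}
(\e^j h)^{\gamma} \, \xi_j(g,\tau) - \xi_j(g,\sigma) \, \rho^{\gamma} =
\begin{cases} 0 & \mbox{if } g = H, \\
(\e^j h)^{-\sigma} \rho^{\tau} & \mbox{if } g = H_1 \mbox{ and }
\sigma < 0 < \tau. \end{cases}
\end{equation}
Indeed, by (iii) we may apply the residue theorem on the strip
$\sigma \le \mathrm{Re}\, \zeta \le \tau$ to the $L_2$-valued function
$g(\zeta) (\e^j h)^{\zeta - \sigma} \rho^{1/2 - \zeta + \sigma}$. This
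gives \eqref{Residue} multiplied on the right by $\rho^{1/2 - \gamma}$.
That factor can be cancelled, since every term of \eqref{Residue} has
right support below $\rho^0$.

\begin{remark}
\emph{When $h$ and $\rho$ are positive numbers, $\xi_j(H,0)$ equals
$(1 - |\log(\e^j h / \rho)|)_+$. The columns above thus play the role of
a partition of unity which selects the scales $j$ where $\e^j h$ is
comparable with $\rho$.}
\end{remark}

The next lemma will give the upper estimate in Theorem A.

\begin{lemma} \label{Split}
Let $\alpha, \delta > 0$ with $\alpha + \delta \le \frac12$. There are two
columns $\xi^{(s)}$ over $\NN$, indexed by $s \in \{0, \alpha + \delta\}$,
whose norms add up to at most $c(\frac1\alpha + \frac1\delta)$ and such
that
$$(\e^j h)^\alpha \rho^\delta = \sum_{s \in \{0, \alpha + \delta\}}
(\e^j h)^s \, \xi_j^{(s)} \rho^{\alpha + \delta - s}
\quad \mbox{for all} \quad j \in \Z.$$
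\end{lemma}

\dem Take $\xi^{(0)} = - \xi(H_1, -\alpha)$ and
$\xi^{(\alpha + \delta)} = \xi(H_1, \delta)$, and apply
\eqref{ColumnNorm} and \eqref{Residue}. \fin

For the lower estimate we need test columns. We say that
$\rho \in L_1(\Mn \ten \M)$ has \emph{marginal} $a \in \Mn$ if
$\tr(\mu \rho) = \tr(\mu a)$ for all $\mu \in \Mn$.

\begin{lemma} \label{Test}
Let $\varphi$ be a n.f. positive functional on $\M$, let
$\rho \in L_1(\Mn \ten \M)$ be positive with marginal $a \in \D_n$, and
put $h = a \ten d_\varphi$. Given $0 < \alpha \le \frac12$, there are
columns $\xi^K = (\xi_j^K)_{|j| \le K}$ over $\Mn \ten \M$, of norm at
most $c$, such that
\begin{itemize}
\item[\textbf{a)}] $\sum_j (\e^j h)^\alpha \, \xi_j^K \to \rho^\alpha$ in
$L_{1/\alpha}(\Mn \ten \M)$ as $K \to \infty$.
\item[\textbf{b)}] $\sum_j \e^j (id \ten \varphi) \big( \xi_j^K
(\xi_j^K)^* \big) \le c^2$ for all $K \ge 1$.
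\end{itemize}
\end{lemma}

\dem Set $\xi_j^K = (1 - |j|/K) \, \xi_j(H,\alpha)$. The norm bound
follows from \eqref{ColumnNorm}. By \eqref{Residue} with
$(\sigma,\tau) = (0,\alpha)$, the sum in a) equals
$\sum_{|j| \le K} (1 - |j|/K) \, \xi_j(H,0) \rho^\alpha$. This is a
Fej\'er mean at $t=0$ of the continuous periodic $L_{1/\alpha}$-valued
function
$$t \mapsto \sum_{l \in \Z} H(it + 2 \pi i l) \, v_{t + 2 \pi l} \,
\rho^\alpha.$$
Its value at $t = 0$ is $\rho^\alpha$, so Fej\'er's theorem proves a).

To prove b), fix $\mu \in \Mn$. Conjugation by $h^{it}$ acts on $\Mn$ as
conjugation by $a^{it}$. Since $\rho$ has marginal $a$, we get for every
$t \in \R$
$$\big\| \mu v_t \rho^{\frac12} \big\|_2^2 =
\tr \big( \mu^* \mu \, h^{it} \rho h^{-it} \big) =
\tr \big( a^{-it} \mu^* \mu a^{it} \rho \big) = \tr(\mu a \mu^*).$$
Let $B \in \Mn$ be the sum in b). Using \eqref{Residue} with
$(\sigma,\tau) = (\alpha - \frac12, \alpha)$, and then \eqref{Parseval}
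with $G(t) = \mu v_t \rho^{1/2}$, we obtain
\begin{eqnarray*}
\tr \big( \mu a^{\frac12} B a^{\frac12} \mu^* \big) & = &
\sum_{|j| \le K} \big\| \mu (\e^j h)^{\frac12} \xi_j^K \big\|_2^2 \\
& \le & \sum_{j \in \Z} \big\| \mu \, \xi_j(H, \alpha - \tfrac12) \,
\rho^{\frac12} \big\|_2^2 \ \le \ c^2 \tr(\mu a \mu^*).
\end{eqnarray*}
As $\mu a^{1/2}$ is an arbitrary matrix, $B \le c^2$. \fin

\subsection{Optimal factorizations}

We now show that the hypothesis on marginals holds at an optimal
factorization. Let $1 < q < \infty$ and $0 < \alpha, \beta < 1$. In a
factorization $x = ayb$ we can replace $a$ and $b$ by
$(aa^* + \epsilon)^{1/2}$ and $(b^*b + \epsilon)^{1/2}$ without increasing
the norm of the middle factor. Normalizing and letting $\epsilon \to 0$
gives
\begin{equation} \label{Densities}
\|x\|_{\alpha,q,\beta} = \inf_{a,b \in \D_n}
\big\| a^{-\alpha} x b^{-\beta} \big\|_q.
\end{equation}
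We also note that $\|\cdot\|_{\alpha,q,\beta}$ is lower semicontinuous on
$L_q(\Mn \ten \M)$. Indeed, if $a_i y_i b_i \to x$ with the three factors
bounded, then along a subsequence the matrices converge and $y_i$
converges weakly. The limits provide a factorization of $x$.

Call $x \in L_q(\Mn \ten \M)$ \emph{regular} if $(id \ten \ell)(x)$ is an
invertible matrix for some $\ell \in L_q(\M)^*$. Regular elements are
dense: if $\ell(x_0) = 1$, then $x + \epsilon 1 \ten x_0$ is regular for
all small $\epsilon \neq 0$.

\begin{lemma} \label{Optimal}
If $x$ is regular and $\|x\|_{\alpha,q,\beta} = 1$, then
$x = a^\alpha y b^\beta$ with $a,b \in \D_n$ and $\|y\|_q = 1$, where
$|y^*|^q$ has marginal $a$ and $|y|^q$ has marginal $b$.
\end{lemma}

\dem If $y = a^{-\alpha} x b^{-\beta}$ with $a,b \in \D_n$, we have
$$a^{-\alpha} = (id \ten \ell)(y) \, b^\beta \,
\big( (id \ten \ell)(x) \big)^{-1}.$$
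So a bound on $\|y\|_q$ gives a bound on $a^{-1}$, and likewise on
$b^{-1}$. By compactness the infimum in \eqref{Densities} is attained.
Fix a minimizer $(a,b)$ and the corresponding $y$. For $\mu = \mu^*$ in
$\Mn$ and $t \in \R$ we have
$x = (a^\alpha \e^{-t\mu}) (\e^{t\mu} y) b^\beta$. Hence the function
$$t \mapsto \big\| a^\alpha \e^{-t\mu} \big\|_{1/\alpha} \,
\big\| \e^{t\mu} y \big\|_q$$
has a minimum at $t=0$. By (i) its derivative there is
$\tr(\mu |y^*|^q) - \tr(\mu a)$, which must vanish. The same argument on
the right shows that $|y|^q$ has marginal $b$. \fin

\section{Construction of the embedding} \label{S3}

\subsection{The two-sided estimate}

Let $p,q,\alpha,\beta,\delta$ be as in Theorem A and let $\A$ be the
algebra of Paragraph \ref{S12}. Given $x \in L_q(\Mn \ten \M_F)$, we set
$$W_K(x) = \sum_{|j|,|k| \le K} (\e^j d_F)^\alpha \, x \,
(\e^k d_F)^\beta \ten e_{jk} \in L_p(\Mn \ten \NN_{F,K}).$$
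This element does not change when $F$ is enlarged. We shall see that the
limit
\begin{equation} \label{DefT}
T(x) = \lim_{K \to \infty} \lambda_p \big( W_K(x) \big)
\end{equation}
exists in $L_p(\Mn \ten \A)$. This definition clearly commutes with
taking matrix entries.

Both parts of the proof use the following notation. Suppose that
$x = a^\alpha y b^\beta$ with $a,b \in \D_n$ and $\|y\|_q = 1$. Let
$y = u|y|$ be the polar decomposition and put
$$h_1 = a \ten d_F, \quad h_2 = b \ten d_F, \quad
\rho_1 = |y^*|^q, \quad \rho_2 = |y|^q.$$
These are positive elements of $L_1(\Mn \ten \M_F)$, and $h_1, h_2$ have
full support there. We have $\rho_1^s u = u \rho_2^s$ for $s \ge 0$ and
\begin{equation} \label{Entries}
W_K(x) = \sum_{|j|,|k| \le K} (\e^j h_1)^\alpha \, y \,
(\e^k h_2)^\beta \ten e_{jk}.
\end{equation}
By \eqref{NFK}, the elements $a \ten d_{\psi_{F,K}}$ and
$b \ten d_{\psi_{F,K}}$ are the diagonal matrices with entries
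$\e^j h_1$ and $\e^k h_2$ respectively.

\vskip5pt

\noindent {\bf Part I of the proof of Theorem A. }We prove the existence
of $T$ and the upper estimate. Observe that
$$y = \rho_1^\delta \big( u \rho_2^{\frac12} \big) \rho_2^\delta
\quad \mbox{and} \quad
(\alpha + \delta) + (\beta + \delta) = \frac1p - \frac12 \le \frac12.$$
Let $\xi^{(s)}$ and $\eta^{(t)}$ be the columns given by Lemma
\ref{Split} for $(h_1, \rho_1, \alpha, \delta)$ and
$(h_2, \rho_2, \beta, \delta)$, where $s \in \{0, \alpha + \delta\}$ and
$t \in \{0, \beta + \delta\}$. For each of the four pairs $(s,t)$ define
$r = r(s,t) \in [p,2]$ by $\frac1r = \frac1p - s - t$, and set
$$w_{s,t} = \xi^{(s)} \, u \rho_2^{\frac1r} \, (\eta^{(t)})^* \in
L_r \big( \Mn \ten \M_F \bar\ten \mathcal{B}(\ell_2(\Z)) \big).$$
This is the product of a column, a unit vector of $L_r$ and a row. Hence
$\|w_{s,t}\|_r \le \|\xi^{(s)}\| \, \|\eta^{(t)}\|$. Inserting the two
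decompositions of Lemma \ref{Split} in \eqref{Entries} yields
$$W_K(x) = \sum_{s,t} (a \ten d_{\psi_{F,K}})^s \, Q_K w_{s,t} Q_K \,
(b \ten d_{\psi_{F,K}})^t.$$
The densities are diagonal, so this remains true with $\psi_{F,L}$ in
place of $\psi_{F,K}$ for any $L \ge K$. Lemma \ref{Holder} gives
$$\big\| \lambda_p(W_L(x)) - \lambda_p(W_K(x)) \big\|_p \le \sum_{s,t}
\big\| Q_L w_{s,t} Q_L - Q_K w_{s,t} Q_K \big\|_{r(s,t)},$$
which tends to $0$ as $K,L \to \infty$ by (i). Thus the limit
\eqref{DefT} exists, and the same lemma shows that
$$\|T(x)\|_p \le \sum_{s,t} \|w_{s,t}\|_{r(s,t)} \le c^2
\Big( \frac1\alpha + \frac1\delta \Big)
\Big( \frac1\beta + \frac1\delta \Big) = C.$$
By homogeneity, $\|T(a^\alpha y b^\beta)\|_p \le C \|y\|_q$ for all
$a,b \in \D_n$ and $y \in L_q(\Mn \ten \M_F)$. The union of the spaces
$L_q(\M_F)$ is dense in $L_q(\M)$. Therefore $T$ extends to a bounded map
on $L_q(\M)$, the last inequality holds for all
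$y \in L_q(\Mn \ten \M)$, and \eqref{Densities} gives the upper
estimate. \fin

\noindent {\bf Part II of the proof of Theorem A. }We prove the lower
estimate. Since $T$ is continuous and $\|\cdot\|_{\alpha,q,\beta}$ is
lower semicontinuous, we may assume that $x$ is a regular element of
some $L_q(\Mn \ten \M_F)$ and that $\|x\|_{\alpha,q,\beta} = 1$. By
\eqref{Densities}, this quantity is the same over $\M_F$ and over $\M$.
Take the factorization $x = a^\alpha y b^\beta$ of Lemma \ref{Optimal}.

We first pass to $L_1$. Put $\kappa = \frac12 (1 - \frac1p)$,
$\alpha_1 = \alpha + \kappa$ and $\beta_1 = \beta + \kappa$, so that
$\alpha_1 + \beta_1 = 1 - \frac1q < \frac12$. Consider
$$w_K = (a \ten d_{\psi_{F,K}})^\kappa \, W_K(x) \,
(b \ten d_{\psi_{F,K}})^\kappa = \sum_{|j|,|k| \le K}
(\e^j h_1)^{\alpha_1} y \, (\e^k h_2)^{\beta_1} \ten e_{jk}.$$
By Lemma \ref{Holder}, we have
$\|\lambda_1(w_K)\|_1 \le \|\lambda_p(W_K(x))\|_p$.

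The marginals of $\rho_1$ and $\rho_2$ are $a$ and $b$. So Lemma
\ref{Test} provides columns $\xi^K$ for $(h_1, \rho_1, \alpha_1)$ and
$\eta^K$ for $(h_2, \rho_2, \beta_1)$. Our test element is
$$z_K = \xi^K u \, (\eta^K)^* = \sum_{|j|,|k| \le K} \xi_j^K u \,
(\eta_k^K)^* \ten e_{jk} \in \Mn \ten \NN_{F,K}.$$
It satisfies
$$\|z_K\| \le c^2, \qquad z_K z_K^* \le c^2 \xi^K (\xi^K)^*, \qquad
z_K^* z_K \le c^2 \eta^K (\eta^K)^*.$$
The sum in Lemma \ref{Test} b) is exactly
$(id \ten \psi_{F,K})(\xi^K (\xi^K)^*)$, and similarly for $\eta^K$.
Hence Lemma \ref{Riesz} applies to $c^{-2} z_K$ and gives
$$|\tr(z_K^* w_K)| \le \e c^2 \, \|\lambda_1(w_K)\|_1 \le
\e c^2 \, \big\| \lambda_p(W_K(x)) \big\|_p.$$
On the other hand,
$$\tr(z_K^* w_K) = \tr \Big( u^* \Big[ \sum_{|j| \le K}
(\e^j h_1)^{\alpha_1} \xi_j^K \Big]^* y \, \Big[ \sum_{|k| \le K}
(\e^k h_2)^{\beta_1} \eta_k^K \Big] \Big).$$
By Lemma \ref{Test} a) and H\"older's inequality, this converges to
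$$\tr \big( u^* \rho_1^{\alpha_1} y \, \rho_2^{\beta_1} \big) =
\tr(\rho_2) = 1.$$
We conclude that $1 \le \e c^2 \|T(x)\|_p$. \fin

\subsection{Proof of the main result}

Put $\alpha = \frac{1}{2p} - \frac{1}{2q}$. By H\"older's inequality and
polar decomposition, every $a \in \Mn$ satisfies
\begin{equation} \label{Factor}
\|a\|_{1/(s+t)} = \inf_{a = a_1 a_2} \|a_1\|_{1/s} \|a_2\|_{1/t}
\quad \mbox{for} \quad s,t > 0.
\end{equation}
Combining this with \eqref{PisierInf}, used for $p$ and for $q$, and with
$S_q^n(L_q(\M)) = L_q(\Mn \ten \M)$, we get
$$\|x\|_{S_p^n(L_q(\M))} = \|x\|_{\alpha,q,\alpha}.$$
In view of \eqref{PisierSup}, a linear map $U: L_q(\M) \to L_p(\A)$ is
therefore a complete isomorphism onto its range as soon as $\|U(x)\|_p$
is equivalent to $\|x\|_{\alpha,q,\alpha}$ on $L_q(\Mn \ten \M)$, with
constants independent of $n$. For $q < 2$, Theorem A with
$\beta = \alpha$ provides such a map, and its algebra satisfies (a) and
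(b).

\vskip5pt

Assume now that $q = 2$, so that $\alpha = \frac{1}{2p} - \frac14$. Put
$\beta = \alpha/2$ and $\frac1r = \frac12 + \beta$. Then $p < r < 2$ and
$\alpha + \beta = \frac1p - \frac1r$. Let $(u_i)_{i \in I}$ be an
orthonormal basis of $L_2(\M)$, fix an index $0 \in I$, and let
$$J: L_2(\M) \to L_r \big( \mathcal{B}(\ell_2(I)) \big), \qquad
J(u_i) = e_{i0},$$
be the isometry onto a column. Given $y = \sum_i y_i \ten u_i$ with
$y_i \in \Mn$, put $m = (\sum_i y_i^* y_i)^{1/2}$. Then
$\|y\|_2 = \|m\|_2$ and $\|J(y)\|_r = \|m\|_r$. It follows that
$$\|J(y)\|_r = \inf \Big\{ \|y'\|_2 \|\mu\|_{1/\beta} \, \big| \
y = y' \mu, \ \mu \in \Mn \Big\}.$$
Indeed, one inequality is H\"older's, and equality holds for
$\mu = m^{\beta r}$ and $y' = y m^{-\beta r}$, the inverse being taken on
the support of $m$. In any factorization $J(x) = aYb$ we may replace $Y$
by $Y (1 \ten e_{00})$, which lies in the range of $J$. Using
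\eqref{Factor} and $2\beta = \alpha$, we obtain
$$\|J(x)\|_{\alpha,r,\beta} = \inf_{x = a y' \mu b} \|a\|_{1/\alpha}
\|y'\|_2 \|\mu\|_{1/\beta} \|b\|_{1/\beta} = \|x\|_{\alpha,2,\alpha}.$$
Let $T$ and $\A$ be given by Theorem A for the algebra
$\mathcal{B}(\ell_2(I))$ and the indices $(p,r,\alpha,\beta)$. Then
$U = TJ$ is the required embedding. Here $\A$ is both hyperfinite and
$\mathrm{QWEP}$, because $\mathcal{B}(\ell_2(I))$ is. \fin

\end{document}
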